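\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\PTD}{\mathit{PTD}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}

\title{Cyclic Targets for Sorting by Prefix Transpositions:\\
the Diameter of $S_n$ is $(3/4+o(1))n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A prefix transposition exchanges an initial block of a permutation with the block that follows it. The prefix transposition diameter $\PTD(n)$ is the number of these operations needed to sort the hardest permutation in $S_n$. Dias and Meidanis conjectured in 2002 that $\PTD(n)=n-\lfloor n/4\rfloor$, but the best upper bound has remained $n-\log_2n$. We prove the conjecture asymptotically: $\PTD(n)=(3/4+o(1))n$. An instance is routed through two partly random intermediate permutations and divided into cyclic-target pairs of bounded size. Each pair can be sorted efficiently when its symbols occur in a suitable order. A pattern-avoidance argument shows that such orders can be supplied at bounded average cost per pair. We also prove that the reverse permutation has distance exactly $n-\lfloor n/4\rfloor$ for every $n\geq4$, which is the conjectured lower bound, and that almost all permutations have distance $(1/2+o(1))n$.
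\end{abstract}

\section{Introduction}

\textsc{Sorting By Prefix Transpositions} is the problem of transforming a permutation $\pi\in S_n$ into $[1\ 2\ \cdots\ n]$ by as few \emph{prefix transpositions} as possible. A \emph{transposition} exchanges two adjacent blocks, and it is a prefix transposition when the first block begins the permutation. We write $d_p(\pi)$ for the least number of operations, and we call $\PTD(n):=\max_{\pi\in S_n}d_p(\pi)$ the \emph{prefix transposition diameter}.

Dias and Meidanis~\cite{DM} proposed the problem as a variant of the genome rearrangement problem of Bafna and Pevzner~\cite{BP}. They placed $\PTD(n)$ between $n/2$ and $n-1$ and conjectured that
\begin{equation}\label{eq:conjecture}
 \PTD(n)=n-\lfloor n/4\rfloor\qquad(n\geq4),
\end{equation}
with the reverse permutation $R_n=[n\ n-1\ \cdots\ 1]$ as a hardest instance. They also described a procedure that sorts $R_n$ within this number of operations. Fortuna and Meidanis~\cite{FM} later gave a complete proof that $d_p(R_n)\leq n-\lfloor n/4\rfloor$.

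Chitturi and Sudborough~\cite{CS08} raised the lower bound to $2n/3$, and Labarre~\cite{Labarre} raised it to $\lfloor3n/4\rfloor$ by using permutations whose cycle graphs consist of short cycles. (A lower bound of $3n/4$ is also credited to Chitturi and Sudborough in~\cite{CK}.) The upper bound was lowered to $n-\log_8n$ and then to $n-\log_{9/2}n$ by Chitturi and Sudborough~\cite{CS08,CS12}, and to $n-\log_{7/2}n$ by Chitturi~\cite{Chitturi}. Further refinements, collected in the thesis of Nair~\cite{Nair}, reach $n-\log_2n$. To our knowledge, no upper bound $(1-c)n$ with a constant $c>0$ was known, and $d_p(R_n)$ had not been determined exactly.

Our starting point is the recent determination of the transposition diameter of $S_{16}$ by Silva, Kowada, Rocco, and Walter~\cite{SKRW}. They replace a sorting instance by a \emph{cyclic-target pair}, in which the target may be any full cycle. They then pass to the \emph{local configuration} induced on the support of one algebraic cycle, sort it there, and lift the moves to the whole instance. We use this reduction with supports of large constant size. We do not use their dihedral quotient, because prefix transpositions distinguish one position.

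A local configuration may be expensive to sort in the order in which it happens to appear. Our main tool removes this difficulty: if many copies of one cyclic-target pair are scattered at random, they can be sorted almost as cheaply as if each appeared in the order of our choice. Its proof uses the theorem of Klazar and Marcus~\cite{KM} on excluded multidimensional permutation matrices. To apply the tool to an arbitrary instance, we pass through an intermediate permutation that shares about $n/2$ successor relations with the instance or the target and is random elsewhere.

We obtain
\[
 n-\lfloor n/4\rfloor=d_p(R_n)\leq\PTD(n)\leq\tfrac34n+o(n)\qquad(n\geq4).
\]
This proves the lower bound in Equation~\eqref{eq:conjecture} exactly and the upper bound asymptotically. We do not show that the term $o(n)$ can be removed. No step relies on computation.

Section~\ref{sec:background} recalls the combinatorial tools, and Section~\ref{sec:prelim} expresses the problem algebraically. Section~\ref{sec:random} treats randomly ordered copies of a cyclic-target pair. Section~\ref{sec:transitions} derives a criterion for a distance to be about half the number of changed successors. Section~\ref{sec:reverse} determines $d_p(R_n)$, Section~\ref{sec:diameter} proves the diameter bound, and Section~\ref{sec:conclusion} states what remains open.

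\section{Combinatorial background}\label{sec:background}

Write $[k]=\{1,\dots,k\}$, and let $\Sym(E)$ be the group of permutations of a finite set $E$. Products are evaluated from right to left, and $\Supp(\alpha)$ is the set of symbols moved by $\alpha$. A \emph{full cycle} is a permutation with exactly one cycle. The \emph{$\alpha$-link} of $x$ is the arc $x\to\alpha(x)$, with \emph{tail} $x$ and \emph{head} $\alpha(x)$.

For nonempty $Y\subseteq E$, the \emph{induced permutation} $\alpha_Y\in\Sym(Y)$ is obtained by deleting the symbols outside $Y$ from the cycles of $\alpha$. The \emph{$Y$-piece} of $y\in Y$ is the sequence $y,\alpha(y),\dots$, stopped just before its first return to $Y$. The pieces are disjoint and cover the cycles that meet $Y$. If $\Supp(\gamma)\subseteq Y$, then
\begin{equation}\label{eq:induced}
 (\alpha\gamma)_Y=\alpha_Y\gamma,\qquad(\gamma\alpha)_Y=\gamma\alpha_Y,
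\end{equation}
and $\gamma\alpha$ has the same $Y$-pieces as $\alpha$. If moreover $\alpha$ and $\alpha_Y\gamma$ are full cycles, then so is $\alpha\gamma$, since a cycle of $\alpha\gamma$ avoiding $Y$ would be a cycle of $\alpha$. Deleting one symbol is an $|E|$-to-one map, so a uniformly random $\alpha$ induces a uniformly random $\alpha_Y$. Recall also that a uniformly random permutation of $k$ symbols has $O(\log k)$ cycles on average.

In a directed multigraph, distances, walks, and cycles ignore directions unless they are called \emph{directed}. Loops and pairs of arcs with the same ends count as cycles. An arc traversed exactly once by a closed walk of length $g$ lies on a cycle of length at most $g$.

An \emph{$s$-dimensional permutation of $[t]$} is a set $P\subseteq[t]^s$ that projects bijectively onto $[t]$ in every coordinate. A set $S\subseteq[q]^s$ \emph{contains} $P$ if there are increasing injections $f_1,\dots,f_s:[t]\to[q]$ with $(f_1(a_1),\dots,f_s(a_s))\in S$ for every $(a_1,\dots,a_s)\in P$. The case $s=2$ of the next result is due to Marcus and Tardos~\cite{MT}.

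\begin{theorem}[Klazar and Marcus~\cite{KM}]\label{thm:KM}
For every $s$-dimensional permutation $P$ there is a constant $c_P$ such that, for every $q$, a subset of $[q]^s$ not containing $P$ has at most $c_Pq^{s-1}$ elements.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

Every ground set from now on contains an anchor $0$. The \emph{line} of a permutation $\alpha$ is the list $\alpha(0),\alpha^2(0),\dots$ of the other symbols in the cycle of $0$. If $b$ precedes $c$ on this line, we call $(c,b)$ a \emph{move} on $\alpha$. It replaces $\alpha$ by
\[
 \alpha(0\ c)(0\ b).
\]
A line $A\,b\,B\,c\,C$ becomes $B\,c\,A\,b\,C$, and the other cycles are unchanged. Hence $d_p(\pi)$ is the least number of moves from $(0\ \pi_1\ \cdots\ \pi_n)$ to $(0\ 1\ \cdots\ n)$. Viewing a prefix transposition as two $2$-cycles through a fixed symbol is also the basis of Labarre's lower bound~\cite{Labarre}. The following standard fact appears in a more general form in~\cite{SKRW}.

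\begin{lemma}[Applicability criterion]\label{lem:applicable}
Let $\beta$ be a full cycle, and let $b,c$ be distinct nonzero symbols. Then $\beta(0\ c)(0\ b)$ is a full cycle if and only if $(c,b)$ is a move on $\beta$.
\end{lemma}

\begin{proof}
A move gives a full cycle, as seen above. If $c$ precedes $b$, the new line contains only the symbols that followed $b$.
\end{proof}

It is convenient to allow intermediate permutations with several cycles. A \emph{swap} multiplies a permutation by any $2$-cycle. The side is immaterial, because conjugates of $2$-cycles are $2$-cycles. Give moves cost $1$ and swaps cost $4$, and let the \emph{relaxed distance} $D(\alpha,\alpha')$ be the least cost of transforming $\alpha$ into $\alpha'$. The move $(b,c)$ undoes $(c,b)$, so $D$ is a metric.

\begin{lemma}[Relaxed distance]\label{lem:relaxed}
The following statements hold.
\begin{enumerate}
\item[(a)] If $\alpha$ and $\alpha'$ differ on at most $k$ symbols, then $D(\alpha,\alpha')\leq4k$.
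\item[(b)] If $\{0\}\cup\Supp(\gamma)\subseteq Y$, then $D(\alpha,\alpha\gamma)\leq D(\alpha_Y,\alpha_Y\gamma)$.
\item[(c)] A full cycle $\beta$ can be transformed into a full cycle $\beta'$ by at most $D(\beta,\beta')$ moves and no swaps.
\end{enumerate}
\end{lemma}

\begin{proof}
A permutation moving at most $k$ symbols is a product of at most $k$ $2$-cycles, which gives (a). A move on $\alpha_Y$ is a move on $\alpha$. By Equation~\eqref{eq:induced}, every sequence of moves and swaps on $\alpha_Y$ can therefore be performed on $\alpha$ with the same product, which gives (b).

For (c), a \emph{layout} of $\alpha$ is a list obtained by writing the cycle of $0$ from $0$, followed by the other cycles in any order and from any starting symbols. A move on $\alpha$, applied to a layout, yields a layout of the result. Now consider multiplication on the right by $(x\ y)$, with $x$ before $y$ in the layout. If one cycle is written $U\,x\,V\,y\,W$, we carry the block $V\,y$ to the end of the layout. If two cycles are written $U\,x\,V$ and $U'\,y\,V'$, we carry two blocks to form $U\,x\,V'\,U'\,y\,V$. Thus a swap needs at most two transpositions. Each of them needs at most two prefix transpositions, through $ABC\to CAB\to ACB$. A full cycle has only one layout, so the simulation ends at $\beta'$.
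\end{proof}

\section{Cyclic targets in random order}\label{sec:random}

Following Silva et al.~\cite{SKRW}, but multiplying on the right, we call $(\gamma,\beta)$ a \emph{cyclic-target pair} when $\beta$ and $\beta\gamma$ are full cycles. A \emph{gadget} is a cyclic-target pair on a set $\{0\}\cup X$ with $\gamma(0)=0$, together with a division of the line of $\beta$ into $s\geq1$ nonempty intervals called \emph{chains}. Its \emph{cost} is $D(\beta,\beta\gamma)$. We fix a gadget throughout this section.

Name the first symbols of the chains $1,\dots,s$ from left to right. Let $\kappa$ fix $0$ and close each chain into a cycle, so that $\beta=(0\ 1\ \cdots\ s)\kappa$. Set $\varphi:=(\kappa\gamma)_{[s]}$. By Equation~\eqref{eq:induced}, the full cycle $\beta\gamma$ induces $(0\ 1\ \cdots\ s)\varphi$, so the latter is a full cycle.

We consider copies of the gadget that share only the anchor. In copy $i$, the first symbols are $(i,1),\dots,(i,s)$, and $\gamma_i,\varphi_i$ are the copies of $\gamma,\varphi$. For a set $A$ of copies, $\gamma_A$ and $\varphi_A$ denote the corresponding products, whose factors commute. The \emph{color} of $(i,j)$ is $j$. Copy $i$ is \emph{ready} in a full cycle $\xi$ if $(i,1),\dots,(i,s)$ occur in this order on the line of $\xi$. In that case $\xi\varphi_i$ is again a full cycle.

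\subsection{Long schedules}

We first show that a line with boundedly many changes of color can support arbitrarily many ready copies in succession.

\begin{lemma}[Long schedules]\label{lem:schedule}
For every $t\geq1$ there is a full cycle $\xi^*$ on $\{0\}\cup([t]\times[s])$ whose line consists of at most $s^2$ monochromatic intervals and for which each copy $i\in[t]$ is ready in $\xi^*\varphi_1\cdots\varphi_{i-1}$.
\end{lemma}

\begin{proof}
Write the cycles of $\varphi$, including its fixed points, as words $U_1,\dots,U_q$. Let $f_k$ and $l_k$ be the first and last letters of $U_k$, with indices taken modulo $q$. Start with a line of $s^2$ monochromatic blocks whose colors spell $(U_1\cdots U_q)^s$. Each block has $2^{t+1}-1$ unnamed symbols. Mark the $sq-1$ junctions between consecutive factors $U_k$. We maintain the following properties.
\begin{enumerate}
\item[(i)] The first block has color $f_1$, and the last has color $l_q$.
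\item[(ii)] There are $sq-1$ marked junctions, each from a color $l_k$ to the color $f_{k+1}$.
\item[(iii)] Every unmarked junction leads from a color $j$ to the color $\varphi(j)$.
\end{enumerate}
The marked junctions divide the line into $sq$ sections. A section that starts with $f_k$ follows the cycle $U_k$ and must end with $l_k$. It therefore contains every color of $U_k$, and the next section starts with $f_{k+1}$. Consequently, any $q$ consecutive sections contain all colors, and there are $s$ blocks with colors $1,\dots,s$ from left to right.

At step $i$, choose such blocks and name their middle symbols $(i,1),\dots,(i,s)$. Copy $i$ is ready, and we multiply on the right by $\varphi_i$. Regard the two halves of each chosen block as separate blocks, and regard the named symbols as parts of junctions. The left half of color $j$ is now followed by $(i,j)$ and then by the right half of color $\varphi(j)$. These new junctions are unmarked. All old junctions survive, as do the links at $0$, so (i)--(iii) still hold. The blocks remain nonempty and of odd length for $t$ steps.

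Let $\xi^*$ be induced by the initial cycle on $0$ and the symbols eventually named. Equation~\eqref{eq:induced} shows that it has the required properties.
\end{proof}

\subsection{Batches}

Fix $t$ and $\xi^*$. Given $t$ copies on a line, the \emph{rank vector} of one of them records, for each color, the rank of its symbol among the $t$ symbols of that color. The rank vectors in $\xi^*$ form an $s$-dimensional permutation $P$ of $[t]$.

Let $\xi$ be a full cycle on $Y=\{0\}\cup([m]\times[s])$. A set of $t$ copies is a \emph{batch} if its rank vectors form $P$ and there are disjoint intervals $I_1,\dots,I_s$ of the line such that $I_j$ contains its symbols of color $j$. Given a batch, we can cut the line into at most $s^2+s+1$ intervals and reorder them so that the batch induces $\xi^*$, after renumbering its copies. This changes at most $4s^2$ links. Thus, after left multiplication by at most $4s^2$ $2$-cycles, the $t$ copies are ready one after another.

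For $\delta>0$, call $\xi$ \emph{$\delta$-barren} if some set of at least $\delta m$ copies contains no batch. The next proof turns an extremal bound into a counting bound by contracting intervals, an idea used by Klazar~\cite{Klazar} for the Stanley--Wilf problem.

\begin{lemma}[Barren cycles]\label{lem:barren}
For fixed $s$, $t$, and $\delta$, the number of $\delta$-barren full cycles is at most
\[
 (sm)!\;m^{-\delta m/(2s)}\,e^{O(m)}.
\]
\end{lemma}

\begin{proof}
Put $M=sm$ and $q=\lfloor m^{1/(2s)}\rfloor$. Divide the $M$ positions into $q^2$ intervals of length at most $2M/q^2$, and collect these into $q$ groups of $q$ consecutive intervals. The intervals occupied by the $s$ symbols of a copy determine a \emph{cell} in $[q^2]^s$.

Let $S$ be the set of cells of a family of copies containing no batch. At most $s^2q^{2s-1}$ cells have two coordinates in the same group. The remaining cells lie in at most $q^s$ boxes, each a product of $s$ distinct groups. An occurrence of $P$ in the part of $S$ inside one box would give a batch. Theorem~\ref{thm:KM} therefore yields $|S|\leq(s^2+c_P)q^{2s-1}$.

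There are at most $2^m$ choices for the family and at most $2^{q^{2s}}\leq2^m$ for $S$. Each copy in the family has at most $|S|(2M/q^2)^s=O(M^s/q)$ possible position vectors, and each other copy has at most $M^s$. The total is at most $M^Mq^{-\delta m}e^{O(m)}$. The claim follows from $M^M\leq e^MM!$ and $q\geq m^{1/(2s)}/2$.
\end{proof}

The exponent $\delta/(2s)$ does not depend on $t$. This allows a union bound over all states that a sorting procedure can reach.

\begin{theorem}[Randomly ordered copies]\label{thm:copies}
Take $m$ copies of a gadget of cost $h$. Let $\mu$ be uniformly random among the permutations of their union that contain all links inside chains. Then
\[
 \mathbb E\,D(\mu,\mu\gamma_{[m]})\leq(h+1)m+C,
\]
where $C$ depends only on the gadget.
\end{theorem}

\begin{proof}
Extend $\kappa$ to all copies. Then $\mu=\xi\kappa$ with $\xi$ uniform in $\Sym(Y)$. Every state we use has the form $\eta\mu\gamma_A$ with $\eta\in\Sym(Y)$ and $A\subseteq[m]$, and it induces $\eta\xi\varphi_A$ on $Y$. Suppose that $\eta\xi\varphi_A$ is a full cycle in which a copy $i\notin A$ is ready. The chains of that copy are intact in $\eta\mu\gamma_A$ and occur on its line in the prescribed order. By Lemma~\ref{lem:relaxed}(b), we can add $i$ to $A$ at cost at most $h$.

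Set $\delta=1/(12|X|)$ and $t=\lceil32s^3/\delta\rceil$. Call $\xi$ \emph{exceptional} if it has more than $\delta m/(24s)$ cycles, or if $\eta\xi\varphi_A$ is a $\delta$-barren full cycle for some $A$ and some product $\eta$ of at most $\delta m/(6s)$ $2$-cycles. The first event has probability $o(1)$ by Markov's inequality. There are at most $m^{\delta m/(3s)}e^{O(m)}$ pairs $(\eta,A)$, and $\eta\xi\varphi_A$ is uniform for each fixed pair. By Lemma~\ref{lem:barren}, the second event has probability at most $m^{-\delta m/(6s)}e^{O(m)}=o(1)$.

Suppose that $\xi$ is not exceptional. First merge its cycles by swaps on the left. While at least $\delta m$ copies lie outside $A$, find a batch among them, reorder the line, and add its $t$ copies to $A$. At all times, the number of factors in $\eta$ is at most
\[
 \frac{\delta m}{24s}+4s^2\,\frac mt\leq\frac{\delta m}{6s}.
\]
Hence the current full cycle is never $\delta$-barren, and the required batch exists. Finally, undo $\eta$ and treat each remaining copy by Lemma~\ref{lem:relaxed}(a). The total cost is at most
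\[
 hm+8\,\frac{\delta m}{6s}+4|X|\delta m\leq\left(h+\tfrac12\right)m.
\]
For exceptional $\xi$ the distance is at most $4|X|m$. The expectation is thus at most $(h+1)m$ for all large $m$, and $C$ covers the other values.
\end{proof}

\section{Runs and transitions}\label{sec:transitions}

We now construct gadgets in which almost every move creates two links of the target. We then give conditions under which a large instance splits into such gadgets. Throughout this section, $L$ is a positive multiple of $4$.

\subsection{Sorting one run}

For distinct nonzero symbols $x_0,\dots,x_L$, set
\begin{equation}\label{eq:run}
 \gamma=(0\ x_0)(0\ x_1)\cdots(0\ x_L)(0\ x_0)=(x_L\ \cdots\ x_1\ x_0).
\end{equation}
Suppose that these symbols are partitioned into ordered chains, one of which consists of $x_0$ alone. A pair $(x_i,x_j)$ is a \emph{tie} if $x_j$ immediately follows $x_i$ in a chain.

\begin{lemma}[Ordering the chains]\label{lem:run}
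Suppose that $x_1,\dots,x_L$ are labeled \emph{inner} or \emph{outer} so that the following conditions hold.
\begin{enumerate}
\item[(a)] If $(x_i,x_j)$ is a tie, then $j\geq i+2$, the symbols $x_{i+1},\dots,x_{j-1}$ are inner, and at least one of $x_i,x_j$ is outer.
\item[(b)] There is no even $j\geq6$ for which $x_{j-4}$ and $x_j$ are outer and the three symbols between them are inner.
\end{enumerate}
Then the chains can be concatenated into the line of a full cycle $\beta$ so that $(\gamma,\beta)$ is a gadget of cost at most $L/2+8$.
\end{lemma}

\begin{proof}
Set $x_0$ aside. Call $j\in[L]$ \emph{new} if $x_j$ is first in its chain. Define a word $w_1\cdots w_L$ by $w_j=x_j$ for new $j$, and by $w_j=w_{i+1}$ when $(x_i,x_j)$ is a tie. Condition (a) makes this recursion valid. A letter occurs for the first time exactly at a new index. Divide the word into pairs $(w_{j-1},w_j)$ with $j$ even. Call a pair \emph{critical} if its letters are distinct and neither index is new.

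We claim that a critical pair is preceded by a pair of two new letters, both different from $w_{j-1}$. Let $(x_a,x_{j-1})$ and $(x_i,x_j)$ be the ties. The second tie makes $x_{j-1}$ inner. The first then makes $x_a$ outer and $x_{a+1},\dots,x_{j-1}$ inner. We have $i\ne a$, and $i<a$ would violate (a). Hence $i>a$, so $x_i$ is inner and $x_j$ is outer. A tie entering one of $x_{a+1},\dots,x_{j-2}$ would have to leave $x_a$, which is already tied to $x_{j-1}$. Thus $a+1,\dots,j-2$ are new, and $w_{j-1}=x_{a+1}$. Since $w_j\ne w_{j-1}$, we have $i\leq j-3$, so $j-a\geq4$. Condition (b) gives $j-a\geq5$. Therefore $j-3$ and $j-2$ are new indices larger than $a+1$, as claimed.

Next we order the letters so that the pairs with distinct letters are successive moves. Pairs with equal letters do nothing. We process the pairs in order and insert each letter into the current line when it first occurs. Any position is allowed: the insertion preserves the relative order of the earlier letters, so undoing the earlier moves gives an initial line on which they are still valid.

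If a pair $(c,b)$ of distinct letters has a new letter, we can insert it so that $b$ precedes $c$. Further care is needed only when the next pair $(c',b')$ is critical. In that case $b$ and $c$ are both new, and $c'$ is already on the line. If $b'\in\{b,c\}$ or $b'$ already precedes $c'$, insert $b\,c$ at the front; the move merely exchanges these two letters. Otherwise insert $b$ between $c'$ and $b'$ and insert $c$ at the end; the move reverses the order of $c'$ and $b'$. In both cases $(c',b')$ is then a move.

We have obtained a full cycle $\xi$ on $F=\{0,w_1,\dots,w_L\}$ such that $\xi(0\ w_1)\cdots(0\ w_j)$ is a full cycle for every even $j$. Replace each letter on its line by the chain that it begins. Call the result $\beta_0$, and put $\beta_j=\beta_{j-1}(0\ x_j)$. For a tie $(x_i,x_j)$, we have
\[
 \beta_{i+1}(x_{i+1})=\beta_i(0)=\beta_{i-1}(x_i)=x_j,
\]
and the link $x_{i+1}\to x_j$ is never changed afterward. Induction on $j$ shows that $x_j$ lies in the $F$-piece of $w_j$ in $\beta_{j-1}$. Multiplication by $(0\ x_j)$ exchanges the part of this piece after $x_j$ with the part of the piece of $0$ after $0$. Hence every symbol remains in some piece, and $(\beta_j)_F=(\beta_{j-1})_F(0\ w_j)$. It follows that $\beta_j$ is a full cycle for every even $j$. By Lemma~\ref{lem:applicable}, $L/2$ moves transform $\beta_0$ into $\beta_L$.

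Finally, obtain $\beta$ by placing $x_0$ at the front of the line of $\beta_0$. The first factor of Equation~\eqref{eq:run} detaches $x_0$ as a fixed point. The next $L$ factors are the moves just found, and the last factor reinserts $x_0$. Thus $\beta\gamma$ is a full cycle, reached by $L/2$ moves and two swaps.
\end{proof}

\begin{example}[The parity condition]
Let $x_2,x_6$ be outer and $x_3,x_4,x_5$ inner, with ties $(x_2,x_5)$ and $(x_3,x_6)$. Then $w_3w_4w_5w_6=x_3x_4x_3x_4$. The same pair cannot be a move twice in succession. Condition (b) excludes this configuration.
\end{example}

\subsection{Transitions}

Let $|E|=N$, let $\alpha,\alpha'\in\Sym(E)$, and put $\sigma=(\alpha')^{-1}\alpha$ and $\Delta=\Supp(\sigma)$. Thus $\Delta$ is the set on which $\alpha$ and $\alpha'$ differ. Let $G$ be a directed multigraph on $E$, of total degree at most $6$ at each symbol, whose arcs are labeled \emph{rigid} or \emph{temporary}. Suppose that every $\alpha$-link is a specified arc of $G$, and that the $\alpha'$-link of every $x\in\Delta$ is a specified rigid arc.

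A symbol of $\Delta$ is \emph{outer} if its $\alpha$-link is temporary, and \emph{inner} otherwise. A \emph{segment of size $r$} is a sequence $x,\sigma(x),\dots,\sigma^{r+1}(x)$ whose two ends are outer and whose other $r$ terms are inner. We call $(\alpha,\alpha',G)$ a \emph{transition} if the following conditions hold.
\begin{enumerate}
\item[(T1)] Every directed cycle of rigid arcs passes through $0$.
\item[(T2)] Every nontrivial cycle of $\sigma$ has an outer symbol. If one of its segments has size $3$, then all of them do.
\item[(T3)] No directed walk of rigid arcs uses the $\alpha$-links of two distinct inner symbols of the same segment.
\end{enumerate}
A temporary arc is \emph{$g$-short} if it lies on a cycle of $G$ of length at most $g$. Let $Z_g$ be the number of such arcs.

\begin{theorem}[Cost of a transition]\label{thm:transition}
There are constants $g$ and $C$, depending only on $L$, such that every transition satisfies
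\[
 D(\alpha,\alpha')\leq\frac{|\Delta|}2+\frac{66N}L+C(1+Z_g).
\]
\end{theorem}

\begin{proof}
Choose an integer $\lambda$ with $4(L+1)^2(1-1/L)^\lambda\leq1$, and set $g=2L^2+\lambda$. Implied constants in this proof depend only on $L$.

\smallskip
\emph{Step 1: runs.}
On a nontrivial cycle of $\sigma$ of length $\ell$, choose $\lfloor\ell/(L+4)\rfloor$ disjoint sequences $x_0,\dots,x_L$ with $x_j=\sigma^j(x_0)$, starting $L+4$ steps apart. We call them \emph{runs}. If the segments of the cycle have size $3$, choose the runs so that $x_1$ is outer. Their outer symbols then have odd indices. By (T2), every run satisfies condition (b) of Lemma~\ref{lem:run}. The number $k$ of runs is at most $|\Delta|/L$.

Associate with each run the cycle $\gamma$ of Equation~\eqref{eq:run}, and write $\gamma_A$ for the product over a set $A$ of runs. For a run in $A$, the permutation $\alpha\gamma_A$ sends $x_j$ to $\alpha(x_{j-1})=\alpha'(x_j)$ for $j\geq1$, and it sends $x_0$ to $\alpha(x_L)$. Outside these runs it agrees with $\alpha$.

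A nontrivial cycle of $\sigma$ of length $\ell$ gives a closed walk of length $2\ell$ that alternates between $\alpha$-links and $\alpha'$-links. This walk traverses the $\alpha$-link of each of its outer symbols exactly once. Hence there are at most $Z_g$ nontrivial cycles with $\ell\leq L^2$, and there are at most $N/L^2$ others. If $A$ is the set of all runs, it follows that $\alpha\gamma_A$ and $\alpha'$ differ on at most
\begin{equation}\label{eq:leftover}
 4k+(L+3)(N/L^2+Z_g)\leq6N/L+O(Z_g)
\end{equation}
symbols.

\smallskip
\emph{Step 2: pieces.}
Let $Y_0$ consist of $0$ and the symbols $x_0$, $\alpha(x_0)$, and $\alpha(x_L)$ for all runs. For every $A$, a link of $\alpha\gamma_A$ whose head is outside $Y_0$ is an arc of $G$. It is either the $\alpha$-link or the rigid $\alpha'$-link of its tail. Form $Y$ by adding each symbol to $Y_0$ independently with probability $1/L$. Then $\mathbb E|Y|\leq1+4N/L$.

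Call a run \emph{remote} if its symbols are at distance greater than $\lambda$ from $0$ and from the ends of all $g$-short arcs. Since degrees are bounded, only $O(1+Z_g)$ runs are not remote. Fix $A$, and put $\mu=\alpha\gamma_A$. A run outside $A$ is \emph{good for $A$} if it is remote and, for each of its symbols $x$, the list $x,\mu^{-1}(x),\dots,\mu^{-\lambda}(x)$ meets $Y$.

Suppose that such a list, for a remote run, avoids $Y_0$. A repetition in it would give a directed cycle of $G$ of length at most $\lambda$ avoiding $0$. By (T1), that cycle would contain a $g$-short arc, contrary to remoteness. The list therefore has distinct entries. Thus, for fixed $A$, a remote run fails to be good with probability at most
\begin{equation}\label{eq:bad}
 (L+1)(1-1/L)^\lambda\leq\frac1{4(L+1)}.
\end{equation}

\smallskip
\emph{Step 3: good runs give gadgets.}
Partition a good run into chains by grouping, in order, its symbols that lie in the same $Y$-piece of $\mu$. None lies in the piece of $0$, by remoteness. The symbol $x_0$ is alone because $x_0,\alpha(x_0)\in Y$. We verify condition (a) of Lemma~\ref{lem:run}.

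Let $(x_i,x_j)$ be a tie, and let $W_1$ be the path in $\mu$ from $\alpha(x_i)$ to $x_j$, possibly of length zero. It avoids $Y$, has length less than $\lambda$, and has no symbol of the run as a tail. Let $W_2$ be the part between $\alpha(x_i)$ and $x_j$ of the alternating walk
\[
 x_1\to\alpha(x_1)\leftarrow x_2\to\alpha(x_2)\leftarrow\cdots\leftarrow x_L\to\alpha(x_L),
\]
whose backward arcs are $\alpha'$-links. Together, $W_1$ and $W_2$ form a closed walk of length at most $g$. Its temporary arcs are $\alpha$-links of distinct symbols, so each is traversed once and is $g$-short. By remoteness there are none. Hence both walks consist of rigid arcs.

If $j<i$, then $W_2$ contains the $\alpha$-links of $x_j,\dots,x_i$, so these symbols are inner. If $j>i$, the same holds for $x_{i+1},\dots,x_{j-1}$. In either case, if $x_i$ and $x_j$ were both inner, they would lie in one segment. The $\alpha$-link of $x_i$, the path $W_1$, and the $\alpha$-link of $x_j$ would then violate (T3). Therefore $j>i$, and one of $x_i,x_j$ is outer. Finally, if $j=i+1$, then $W_1$ and the $\alpha'$-link of $x_j$ form a directed cycle that violates (T1). This proves condition (a).

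By Lemma~\ref{lem:run}, the chains and the cycle $\gamma$ of a good run are those of a gadget of cost at most $L/2+8$. There are only $O(1)$ such gadgets up to renaming.

\smallskip
\emph{Step 4: rounds.}
Before choosing $Y$, partition the runs into $O(1)$ \emph{rounds} so that runs in the same round are at distance greater than $\lambda$. Greedy coloring does this because degrees are bounded. Given $Y$, choose $\zeta$ uniformly in $\Sym(Y)$. We pass from $\alpha$ to $\zeta\alpha$ and then multiply on the right by the cycles of the runs, one round at a time.

At the start of a round, the set $A$ of earlier runs does not depend on $Y$. Group the runs of the round that are good for $A$ according to their gadgets. We process these $O(1)$ groups first. Afterward, we process each remaining run of the round at cost $4(L+1)$. By Equation~\eqref{eq:bad}, the latter runs have expected total cost at most $k+O(1+Z_g)$ over all rounds.

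Condition on $Y$, and consider a group of $m$ runs. The state before this group is $\zeta\mu'$, where $\mu'$ does not depend on $\zeta$. Each chain of the group lies within the first $\lambda+1$ symbols of a $Y$-piece of $\alpha\gamma_A$. The part of that piece ending at the last symbol of the chain contains no symbol of another run of the round. It is therefore unchanged in $\mu'$, and hence in $\zeta\mu'$. Thus the chains of the group lie in distinct $Y$-pieces of $\zeta\mu'$, none of them the piece of $0$.

The permutation $(\zeta\mu')_Y=\zeta\mu'_Y$ is uniform. So is the permutation it induces on $0$ and the first symbols of those pieces. Consequently, the permutation induced by $\zeta\mu'$ on $0$ and the symbols of the group has exactly the distribution in Theorem~\ref{thm:copies}. That theorem and Lemma~\ref{lem:relaxed}(b) bound the expected cost of the group by $(L/2+9)m+O(1)$. We only add expectations, so no independence between groups is needed.

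After the last round, we remove $\zeta$ and correct the symbols counted in Equation~\eqref{eq:leftover}. Introducing and removing $\zeta$ cost at most $8|Y|$ together. Altogether,
\[
 D(\alpha,\alpha')\leq\frac{32N}L+\left(\frac L2+10\right)k+\frac{24N}L+O(1+Z_g).
\]
The theorem follows from $k\leq|\Delta|/L\leq N/L$.
\end{proof}

\section{The distance of the reverse permutation}\label{sec:reverse}

This section is independent of Sections~\ref{sec:random} and~\ref{sec:transitions}. Let $n\geq4$, and fix a sequence of $t$ moves sorting $R_n$. We consider only links with nonzero tails, so the first symbol of the line has no predecessor. A move has the form
\[
 [p\ \cdots\ b]\,[q\ \cdots\ c]\ z\ \cdots\quad\longmapsto\quad[q\ \cdots\ c]\,[p\ \cdots\ b]\ z\ \cdots,
\]
where $z=0$ if $c$ is last. It destroys $b\to q$ and $c\to z$, and it creates $c\to p$ and $b\to z$.

An occurrence of a link is \emph{transient} if one move creates it and a later move destroys it. Let $e$ be the number of transient occurrences. None of the $n$ links of the sorted permutation is present initially, so
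\begin{equation}\label{eq:transient}
 2t=n+e.
\end{equation}
Let $\deg(v)$ be the number of transient occurrences with $v$ as an end. Call $v\in[n]$ \emph{quiet} if $\deg(v)=0$. Every link between two symbols of $[n]$ that differ by at least $2$ is transient.

\begin{lemma}[Quiet symbols]\label{lem:quiet}
If $v$ is quiet, then $2\leq v\leq n-1$, and some transient link joins $v-1$ and $v+1$. Another transient link joins one of these two symbols to a symbol of $[n]$ differing from it by at least $3$.
\end{lemma}

\begin{proof}
The first move creates $c\to n$, which is transient unless $c=n-1$. In that case it creates the transient link $n\to n-2$. The last move destroys $b\to1$, which is transient unless $b=2$. In that case it destroys the transient link $1\to3$. Hence $2\leq v\leq n-1$.

Since $v$ is quiet, its successor changes exactly once, from $v-1$ to $v+1$, in some move $M$. Its predecessor is initially $v+1$ and finally $v-1$. In between, $v$ can only be first on the line, and this lasts for at most one state because every move changes the first symbol. Just before $M$, the predecessor cannot be $v-1$; just after $M$, it cannot be $v+1$. Therefore $M$ changes what precedes $v$, so $v\in\{p,q,z\}$. Since also $v\in\{b,c\}$, either $v=q=c$ or $v=p=b$.

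If $v=q=c$, then $p=b=v+1$ and $z=v-1$. The next move must give $v$ the predecessor $v-1$ without changing its successor. Thus the two moves affect only the first three symbols, as follows:
\[
 (v+1,\ v,\ v-1)\longmapsto(v,\ v+1,\ v-1)\longmapsto(v-1,\ v,\ v+1).
\]
If $v=p=b$, then $q=c=v-1$ and $z=v+1$. The preceding move destroyed $v+1\to v$ without changing the successor of $v$. Again only the first three symbols are affected:
\[
 (v+1,\ v,\ v-1)\longmapsto(v,\ v-1,\ v+1)\longmapsto(v-1,\ v,\ v+1).
\]
In both cases the middle state has a link between $v-1$ and $v+1$. Let $u$ be the fourth symbol of these lines, which exists because $n\geq4$. Both $v-1\to u$ and $v+1\to u$ occur, and $u$ differs from one of $v-1,v+1$ by at least $3$.
\end{proof}

\begin{theorem}\label{thm:reverse}
For every $n\geq4$, $d_p(R_n)=n-\lfloor n/4\rfloor$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:quiet}, no two consecutive integers are quiet. Partition the quiet symbols into maximal progressions $v,v+2,\dots,v+2k-2$. Assign to each the interval $\{v-1,\dots,v+2k-1\}$ of $2k+1$ symbols. These intervals are disjoint subsets of $[n]$.

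In one such interval, the lemma supplies $k$ distinct transient links of difference $2$ with both ends inside it. It also supplies a transient link of difference at least $3$ with an end inside it. The degrees in the interval therefore sum to at least $2k+1$. Every symbol of $[n]$ outside the intervals has positive degree. Hence $2e\geq n$, and Equation~\eqref{eq:transient} gives $t\geq\lceil3n/4\rceil=n-\lfloor n/4\rfloor$. The matching upper bound is due to Fortuna and Meidanis~\cite{FM}.
\end{proof}

\section{The prefix transposition diameter of $S_n$}\label{sec:diameter}

Let $\pi\in S_n$ be unsorted. Put $N=n+1$, $\beta=(0\ \pi_1\ \cdots\ \pi_n)$, $\rho=(0\ 1\ \cdots\ n)$, and $\omega=\rho^{-1}\beta$. As in the cycle graph~\cite{BP}, we call the links of $\beta$ \emph{black} and those of $\rho$ \emph{gray}. A black link and a gray link are distinct arcs even when their ends agree. We join $\beta$ to $\rho$ by three transitions.

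\subsection{The links that are not randomized}

A link $x\to y$ is \emph{forward} if $y=0$ or $x$ precedes $y$ in $0,\pi_1,\dots,\pi_n$. Every black link is forward, and every directed cycle of forward links passes through $0$.

In each cycle of $\omega$, including each fixed point, take the symbol $x$ that comes first in this order. Let $\cQ$ be the set of gray links of the chosen symbols. These links are forward, because $\rho(x)=\beta(\omega^{-1}(x))$ and $\omega^{-1}(x)$ does not precede $x$. Since $\pi$ is unsorted, $\cQ$ omits some gray link. It therefore divides the symbols into directed paths, possibly single symbols, which we call \emph{strips}.

\begin{lemma}[Retained links]\label{lem:retained}
There is a set $\cK$ of black links with $|\cQ|+|\cK|\geq(N-1)/2$ such that every link of $\cK$ leads from the last symbol of a strip to the first symbol of another strip, and every strip meets at most one link of $\cK$.
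\end{lemma}

\begin{proof}
At least $N-2|\cQ|$ black links share neither their tail nor their head with a link of $\cQ$. Each leads from the last symbol of a strip to the first symbol of a strip. These links arrange the strips into disjoint directed paths and cycles. There is at most one cycle, since all links involved are forward. A maximum matching takes at least half of the links of each path and $\lfloor k/2\rfloor$ links of a cycle of length $k$. Hence it has at least $(N-2|\cQ|-1)/2$ links.
\end{proof}

A \emph{free tail} is a symbol that no link of $\cQ\cup\cK$ leaves, and a \emph{free head} is a symbol that no such link enters. Given a free head $y$, put $x_1=\rho^{-1}(y)$, and put $x_{j+1}=\omega(x_j)$ as long as $x_j$ is the tail of a link of $\cK$. No $x_j$ is a tail in $\cQ$, because $\rho(x_j)$ is either $y$ or a head in $\cK$. Every cycle of $\omega$ contains a tail in $\cQ$, so the sequence stops at a free tail $x_{r+1}$. We call $x_1,\dots,x_{r+1}$ the \emph{trace} of $y$.

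The same argument can be run backward from any free tail or any tail in $\cK$, and it ends at a unique free head. Thus the traces partition the symbols that are not tails in $\cQ$, and they match the free heads bijectively with the free tails. Give $y$ and all symbols of its trace \emph{class} $0$ if $r=0$, class $1$ if $r=3$, and class $2$ otherwise. Each class has equally many free heads and free tails.

A \emph{completion} is a set $\cT$ of arcs that matches the free tails bijectively to free heads of the same class. Let $G$ be the multigraph formed by the black and gray links, which are rigid, and the arcs of $\cT$, which are temporary. Its total degrees are at most $6$.

\begin{lemma}[Sparse completion]\label{lem:completion}
For fixed $g$, there is a completion with $Z_g=O(N/\log N)$, where the implied constant depends only on $g$.
\end{lemma}

\begin{proof}
Choose the three bijections independently and uniformly. Call a class \emph{small} if it has fewer than $N/\log N$ free tails. Only $O(N/\log N)$ arcs are within distance $g$ of a temporary arc of a small class.

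Now consider a possible cycle of length at most $g$ with $k\geq1$ temporary arcs, none in a small class. It is specified by the $k$ rigid paths between these arcs, possibly of length zero, and by the directions of the arcs. This gives $O(N^k)$ possibilities. For large $N$, each occurs with probability at most $(N/\log N-g)^{-k}$. The expected number of such cycles is $O((\log N)^g)$. Hence $\mathbb EZ_g=O(N/\log N)$.
\end{proof}

\subsection{The three transitions}

Fix a completion, and let $\alpha_1$ be the permutation whose links are $\cQ\cup\cK\cup\cT$. The permutation $\rho^{-1}\alpha_1$ fixes the tails in $\cQ$, and each of its other cycles is a concatenation of traces of a single class. Let $\sigma_0$ be the product of its cycles of class $0$, and set $\alpha_2=\rho\sigma_0$. Thus $\alpha_2$ agrees with $\alpha_1$ on the traces of class $0$ and with $\rho$ everywhere else.

\begin{lemma}[Routing]\label{lem:routing}
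Each of the pairs $(\alpha_1,\beta)$, $(\alpha_1,\alpha_2)$, and $(\alpha_2,\rho)$ is a transition for a suitable subgraph of $G$. Their difference sets satisfy
\[
 |\Delta_1|+|\Delta_2|+|\Delta_3|\leq\frac{3N+1}2.
\]
\end{lemma}

\begin{proof}
Each subgraph contains $\cT$; we specify its rigid arcs.

For $(\alpha_1,\beta)$, take $\cQ$ and all black links. They are forward, so (T1) holds. An inner symbol $x$ is a tail in $\cQ$, and the next symbol is $\beta^{-1}\alpha_1(x)=\omega^{-1}(x)\ne x$. This symbol is not a tail in $\cQ$, since each cycle of $\omega$ has only one. It is therefore outer. Hence every nontrivial cycle has an outer symbol, and all segments have size at most $1$. This gives (T2) and (T3).

For $(\alpha_1,\alpha_2)$, take $\cQ\cup\cK\cup\cB$, where $\cB$ consists of the gray links whose tails lie in traces of classes $1$ and $2$. Every nontrivial cycle of $\alpha_2^{-1}\alpha_1$ is a concatenation of traces of one of these classes. Its inner symbols are tails in $\cK$, and each segment consists of a free tail followed by a trace. The definition of the classes gives (T2).

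Every link of $\cB$ leads from the last symbol of a strip to the first symbol of a strip. Because its trace has $r\geq1$, it shares its tail or its head with a link of $\cK$. Call a strip \emph{receiving} if a link of $\cK$ enters it. By Lemma~\ref{lem:retained}, no link of $\cK$ leaves a receiving strip. A link of $\cB$ that leaves one must therefore share its head with a link of $\cK$, so it enters a receiving strip. Consequently, a directed walk of rigid arcs that has used a link of $\cK$ stays in receiving strips and never uses $\cK$ again. This proves (T3). It also shows that a directed cycle of rigid arcs is entirely gray. Such a cycle passes through $0$, which proves (T1).

For $(\alpha_2,\rho)$, take all gray links. Then (T1) holds. Every symbol of $\Delta_3$ is outer, so (T2) and (T3) hold as well.

The set $\Delta_1$ contains no tail in $\cK$. The sets $\Delta_2$ and $\Delta_3$ are disjoint and contain no tail in $\cQ$. The three sizes therefore sum to at most $2N-|\cK|-|\cQ|$, and Lemma~\ref{lem:retained} completes the proof.
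\end{proof}

\begin{theorem}\label{thm:diameter}
For $n\geq4$, the prefix transposition diameter satisfies
\[
 n-\lfloor n/4\rfloor\leq\PTD(n)\leq\tfrac34n+o(n).
\]
\end{theorem}

\begin{proof}
The lower bound follows from Theorem~\ref{thm:reverse}. For the upper bound, fix a positive multiple $L$ of $4$, and take $g$ from Theorem~\ref{thm:transition}. For an unsorted $\pi$, choose a completion by Lemma~\ref{lem:completion}. Passing to a subgraph cannot increase $Z_g$. Lemma~\ref{lem:relaxed}(c), Theorem~\ref{thm:transition}, and Lemma~\ref{lem:routing} give
\begin{align*}
 d_p(\pi)&\leq D(\alpha_1,\beta)+D(\alpha_1,\alpha_2)+D(\alpha_2,\rho)\\
 &\leq\frac{3N+1}4+\frac{198N}L+O\!\left(\frac N{\log N}\right).
\end{align*}
The implied constant depends on $L$ but not on $\pi$. Hence $\limsup_n\PTD(n)/n\leq3/4+198/L$, and $L$ may be arbitrarily large.
\end{proof}

Chitturi and Krishnaveni~\cite{CK} proposed a model for estimating the average prefix transposition distance. A single transition determines its leading term.

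\begin{corollary}[Typical distance]\label{cor:typical}
If $\pi$ is uniform in $S_n$, then $d_p(\pi)/n\to1/2$ in probability and in mean.
\end{corollary}

\begin{proof}
Declare the links of $\beta$ temporary and those of $\rho$ rigid. Then $(\beta,\rho)$ is a transition without inner symbols. Any $k\leq g$ prescribed distinct links occur in $\beta$ with probability at most $(N-g)^{-k}$, so the count in Lemma~\ref{lem:completion} gives $\mathbb EZ_g=O(1)$. For each fixed $L$, Theorem~\ref{thm:transition} yields $d_p(\pi)\leq N/2+67N/L$ with probability tending to $1$. Conversely, $\beta$ and $\rho$ have $O(1)$ common links on average, and a move changes the links of only two nonzero symbols. Thus $d_p(\pi)\geq n/2-o(n)$ with probability tending to $1$. Convergence in mean follows because $d_p(\pi)/n$ is bounded.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We reduced sorting by prefix transpositions to cyclic-target pairs of bounded size and showed that randomly ordered copies of such a pair can be sorted at nearly the cost of their best order. Theorem~\ref{thm:diameter} lowers the upper bound on $\PTD(n)$ from $n-\log_2n$ to $3n/4+o(n)$ and thereby determines its leading constant. Theorem~\ref{thm:reverse} shows that the reverse permutation attains the value conjectured by Dias and Meidanis for every $n\geq4$.

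The exact upper bound in Equation~\eqref{eq:conjecture} remains open. Our argument spends a bounded number of extra moves on every run of bounded length, so it does not yield even $3n/4+O(1)$. That estimate is a natural next target.

\end{document}
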